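\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.0in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\aff}{aff}

\title{Point sets without large visible cliques\\ lie on few flats of logarithmic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set in a Euclidean space of any dimension that has no $2^{d+1}$ mutually visible points lies on one flat of dimension $d$ and a bounded number of flats of dimension $d-1$. The threshold $2^{d+1}$ and both dimensions are best possible. So, among the sets in $\R^d$ that are not covered by few hyperplanes, the integer grid has the visibility graph with the smallest clique number and the smallest chromatic number. The main step extends the big-line-big-clique theorem from lines to flats of every dimension.
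\end{abstract}

\section{Introduction}

A visibility graph records which pairs of geometric objects can see each other. A basic question about such a graph is how much it reveals about the objects \cite{gg}. We study this question for points, and determine how strongly the clique number of the graph restricts the dimension of the point set.

\medskip\noindent
Let $P$ be a finite set of points in $\R^N$. A point of $P$ lying strictly between two points $x,y\in P$ is a \emph{blocker} of $x$ and $y$. Two distinct points of $P$ are \emph{visible} to each other if they have no blocker. The \emph{point visibility graph} (PVG) of $P$ has the vertex set $P$, and its edges are the visible pairs. We write $\omega(P)$ for its clique number. A \emph{flat} is an affine subspace, and a \emph{$j$-flat} is a flat of dimension $j$. We write $\tau_j(P)$ for the least number of flats of dimension at most $j$ that cover $P$. In particular, $\tau_0(P)=|P|$.

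\medskip\noindent
A generic projection to the plane preserves visibility, so the same graphs arise in every dimension $N\geq 2$. Roy \cite{roy} proved that recognizing these graphs is NP-hard, and Cardinal and Hoffmann \cite{ch} proved that it is complete for the existential theory of the reals. An efficient characterization of all PVGs is therefore unlikely. One can still ask which geometric structure is forced by a property of the graph, and the most studied property is a small clique number.

\medskip\noindent
K\'ara, P\'or and Wood \cite{kpw} classified the planar sets with $\omega(P)\leq 3$. Apart from an example with six points, such a set lies on a line with at most two exceptions. They also made the \emph{big-line-big-clique conjecture}, that every large set with a bounded clique number has many collinear points. Abel et al.\ \cite{abel} proved it for $\omega(P)\leq 4$. Bonnet \cite{bonnet} found four collinear points in every large set with $\omega(P)\leq 5$. Sarkar \cite{sarkar} has recently proved the full conjecture.

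\medskip\noindent
Sarkar's theorem finds one line with many points, but it does not describe the rest of the set. The only general restriction on the dimension that we are aware of is linear: the vertices of a full-dimensional simplex of least volume in $P$ see each other, so $P$ spans a flat of dimension at most $\omega(P)-1$. Simplices attain this bound. On the other hand, the grid $\{1,\ldots,n\}^d$ has clique number $2^d$ for $n\geq 2$. This leaves an exponential gap for sets that fill their space, in the sense that they cannot be covered by few hyperplanes.

\medskip\noindent
In this paper, we close this gap. We prove the following (Theorem \ref{main}).
\begin{quote}
\emph{For every $d\geq 1$ there is a constant $C_d$ such that every finite set $P\subset\R^N$ with $\omega(P)<2^{d+1}$ is covered by one flat of dimension at most $d$ and at most $C_d$ flats of dimension at most $d-1$.}
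\end{quote}
For $d=1$ this is the classification of K\'ara, P\'or and Wood, up to the value of $C_1$. For $d=2$ it says that a set with no eight mutually visible points lies on one plane and a bounded number of lines. In general, it covers $P$ by flats of dimension $\lfloor\log_2\omega(P)\rfloor$, whose number is bounded in terms of $\omega(P)$. This is a counterpart for visibility of Freiman's $2^d$ theorem, which says that a finite set $A\subset\R^d$ with $|A+A|\leq(2^d-\varepsilon)|A|$ has a positive proportion of its points on a hyperplane \cite{bilu,gt}. In our setting a blocker may lie anywhere on its segment, so no additive structure is given.

\medskip\noindent
The proof rests on a second result, a \emph{big-flat-big-clique theorem} (Theorem \ref{bigflat}).
\begin{quote}
\emph{For all $j,k,m\geq 1$, if $\tau_{j-1}(P)$ is large enough, then either $P$ has $k$ mutually visible points, or there is a $j$-flat $F$ with $\tau_{j-1}(P\cap F)\geq m$.}
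\end{quote}
The case $j=1$ is Sarkar's theorem. We use it as the base of an induction, and again in every step of the induction. Apart from Ramsey's theorem, it is the only result that we quote without proof. Two ideas in our argument also come from earlier work. The observation that a point nearest to a line sees all the points on that line is standard for PVGs \cite{kpw}. Induction on the size of the clique over convex subsets, with nearest points and projections used to add one vertex, appears in \cite[Sections 2 and 4]{sarkar}.

\medskip\noindent
In Section \ref{secfront}, we introduce the \emph{front} of a flat and describe the part of the flat that a front can hide. In Section \ref{secchoose}, we show how to choose mutually visible points on given flats. In Section \ref{secpencil}, we treat sets that lie on a bounded number of flats, by reducing a pencil of flats to a set of points. In Section \ref{secbigflat}, we prove the big-flat-big-clique theorem. In Section \ref{secgrid}, we give the examples showing that the main theorem is sharp, and in Section \ref{secdouble} we prove that theorem. Section \ref{secconcl} contains some remarks and open questions.

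\section{Islands, fronts and shadows}\label{secfront}

In this section, we collect the tools that are used throughout the paper. All point sets are finite, except in Corollary \ref{discrete}. None of our constants depends on the dimension $N$ of the surrounding space.

\begin{theorem}[Sarkar {\cite[Corollary 1.2]{sarkar}}]\label{blbc}
For all $k,m\geq 2$ there is an integer $b(k,m)$ such that every finite set of at least $b(k,m)$ points in the plane contains $k$ mutually visible points or $m$ collinear points.
\end{theorem}

\noindent
The same statement holds in every $\R^N$. Indeed, consider the linear maps $\R^N\to\R^2$ that identify two points of $P$, or make a non-collinear triple of $P$ collinear. They form a finite union of proper algebraic subsets of the space of all linear maps. Any other map preserves collinearity, non-collinearity and betweenness on $P$.

\medskip\noindent
The function $\tau_j$ is monotone and subadditive, and $\tau_j\leq\tau_{j-1}$. For $j\geq 1$, the \emph{weight} of a $j$-flat $F$ in a set $X$ is $\tau_{j-1}(X\cap F)$. So the weight of a line is its number of points, and the weight of a plane is the number of lines needed to cover its points.

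\begin{lemma}\label{member}
Let $j\geq 1$. If $X$ is covered by $r$ flats of dimension at most $j$, then every $j$-flat of weight greater than $r$ in $X$ is one of them. Consequently, a $(j+1)$-flat of weight less than $m$ contains fewer than $m$ $j$-flats of weight at least $m$.
\end{lemma}
\begin{proof}
A $j$-flat $F$ that is not in the cover meets each member of the cover in dimension at most $j-1$. So $F$ has weight at most $r$. For the second statement, apply the first to the points of $X$ on the $(j+1)$-flat.
\end{proof}

\noindent
An \emph{island} of $P$ is the intersection of $P$ with a convex set. An island contains all the blockers of its pairs. So its PVG is an induced subgraph of the PVG of $P$. An island of an island of $P$ is again an island of $P$.

\medskip\noindent
For every flat $F$, there is an affine function that vanishes on $F$ and at no point of $P\setminus F$. This is because each point outside $F$ excludes a proper subspace of the affine functions vanishing on $F$. We use such functions in the next two lemmas.

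\begin{lemma}\label{avoid}
Let $E_1,\ldots,E_s$ be flats. Then $P\setminus(E_1\cup\cdots\cup E_s)$ is a union of at most $2^s$ islands of $P$.
\end{lemma}
\begin{proof}
For each $i$, choose an affine function $\lambda_i$ that vanishes on $E_i$ and at no point of $P\setminus E_i$. Prescribing a strict sign for every $\lambda_i$ defines a convex set. These $2^s$ convex sets give the required islands.
\end{proof}

\noindent
A \emph{front} of a flat $F$ is an island $Y$ of $P$, disjoint from $F$, that contains every blocker of $x$ and $y$ for all $x\in P\cap F$ and $y\in Y$. Intuitively, a front consists of the first points that we meet when moving away from $F$.

\begin{lemma}\label{front}
For every flat $F$, the set $P\setminus F$ can be partitioned into two fronts of $F$, called its \emph{sides}, with the following property. If $S$ is a side and $1\leq t\leq\tau_j(S)$, then $F$ has a front $Y$ with $\tau_j(Y)=t$.
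\end{lemma}
\begin{proof}
Let $\lambda$ be an affine function that vanishes on $F$ and at no point of $P\setminus F$. The sides are the sets of points of $P$ with $\lambda>0$ and with $\lambda<0$. They may be empty. By symmetry, it is enough to consider the first side $S$.

Let $\mu$ be an affine function that is injective on $P$, and order $S$ lexicographically by $(\lambda,\mu)$. For $y\in S$, the set
$$\{z\in\R^N \mid \lambda(z)>0 \textrm{ and } (\lambda(z),\mu(z))\leq_{\rm lex}(\lambda(y),\mu(y))\}$$
is convex. So every initial segment of $S$ is an island. A blocker $z$ of $x\in P\cap F$ and $y\in S$ satisfies $0<\lambda(z)<\lambda(y)$, and so it precedes $y$ in $S$. Hence every initial segment, including $S$ itself, is a front. Adding one point increases $\tau_j$ by at most one, so some initial segment $Y$ has $\tau_j(Y)=t$.
\end{proof}

\noindent
Two $j$-flats are \emph{neighbours} if their union spans a $(j+1)$-flat. Let $F$ be a $j$-flat with $j\geq1$, let $y\notin F$, and let $G$ be a flat of dimension at most $j$. The \emph{shadow} of $G$ on $F$ from $y$ is the set of points $x\in F$ such that the open segment $xy$ meets $G$. We call $G$ a \emph{screen} for $(F,y)$ if $G$ is a $j$-flat, $G$ is a neighbour of $F$, and $y\in\aff(F\cup G)\setminus G$. The next lemma says that only a screen can hide a large part of $F$.

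\begin{lemma}\label{shadow}
If $G$ is not a screen for $(F,y)$, then the shadow of $G$ on $F$ from $y$ is contained in a flat of dimension at most $j-1$.
\end{lemma}
\begin{proof}
Let $W=\aff(F\cup\{y\})$, which is a $(j+1)$-flat. We may assume that $G\neq F$ and $G\cap W\neq\emptyset$, since otherwise the shadow is empty. Let $U=\aff((G\cap W)\cup\{y\})$. The shadow is contained in $U\cap F$.

Suppose that $\dim U=j+1$. Then $G\cap W$ is a $j$-flat that does not contain $y$. So $G\subset W$, $\aff(F\cup G)=W$ and $y\notin G$, which means that $G$ is a screen. Hence $\dim U\leq j$. Since $y\in U\setminus F$, the set $U\cap F$ has dimension at most $j-1$.
\end{proof}

\section{Flats of large weight}\label{secheavy}

In this section, we prove the big-flat-big-clique theorem by induction on the dimension of the flat. To pass from $j$-flats to $(j+1)$-flats, we study sets in which every $(j+1)$-flat has bounded weight. We first consider such a set when it lies on a bounded number of $j$-flats, many of which have a large weight, and we show that it has a large clique. Then we apply this to a front of a $j$-flat of very large weight. Throughout the section, $j\geq 1$.

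\subsection{Choosing visible points on flats}\label{secchoose}

Here we show that one point can be chosen on each of several $j$-flats so that the chosen points see each other, unless three $j$-flats lie in a common $(j+1)$-flat and one of them blocks the other two.

\begin{lemma}\label{choose}
Let $X$ be covered by a family $\G$ of at most $r$ flats of dimension at most $j$, where $r\geq 1$. Let $F_1,\ldots,F_k$ be distinct $j$-flats, each of weight greater than $3kr$ in $X$. Suppose that the following condition holds.
\begin{itemize}
\item[$(*)$] If $F_a$ and $F_b$ are neighbours, and $G\in\G\setminus\{F_a,F_b\}$ is a $j$-flat contained in $\aff(F_a\cup F_b)$, then no point of $X\cap G$ lies strictly between a point of $X\cap F_a$ and a point of $X\cap F_b$.
\end{itemize}
Then $\omega(X)\geq k$. In particular, this is so if no two of $F_1,\ldots,F_k$ are neighbours.
\end{lemma}
\begin{proof}
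We choose points $x_a\in X\cap F_a$ for $a=1,\ldots,k$ in this order. When choosing $x_a$, we avoid the following sets.
\begin{enumerate}[(i)]
\item The flat $F_b$, for every $b\neq a$.
\item The flat $\aff(F_b\cup G)$, for every $b\neq a$ such that $F_b$ is not a neighbour of $F_a$, and every neighbour $G\in\G$ of $F_b$.
\item The shadow of $G$ on $F_a$ from $x_b$, for every $b<a$ and every $G\in\G$ that is not a screen for $(F_a,x_b)$.
\end{enumerate}
A flat in (ii) does not contain $F_a$, because otherwise $F_a$ and $F_b$ would be neighbours. In (iii) we have $x_b\notin F_a$ by (i), so Lemma \ref{shadow} applies. Hence the forbidden points of $F_a$ are covered by at most $(k-1)(2r+1)\leq 3kr$ flats of dimension at most $j-1$, and $x_a$ can be chosen. The chosen points are distinct by (i).

Suppose that $x_a$ and $x_b$, with $a<b$, have a blocker in $X$. This blocker lies on some $G\in\G$. By (iii) for $x_b$, the flat $G$ is a screen for $(F_b,x_a)$. So $G$ is a neighbour of $F_b$, and $x_a\in\aff(F_b\cup G)\setminus G$. By (ii) for $x_a$, the flats $F_a$ and $F_b$ are neighbours. Since $x_a\in F_a\setminus F_b$, we get
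$$\aff(F_a\cup F_b)=\aff(F_b\cup\{x_a\})=\aff(F_b\cup G).$$
Also, $G\neq F_a$ because $x_a\notin G$. This contradicts $(*)$.
\end{proof}

\subsection{Pencils of flats}\label{secpencil}

To treat intersecting and parallel flats together, we use homogeneous coordinates. For $x\in\R^N$, let $\hat x=(x,1)\in\R^{N+1}$. For a $j$-flat $F$, let $\hat F$ be the linear span of $\{\hat x\mid x\in F\}$, which has dimension $j+1$. Two $j$-flats $F$ and $G$ are neighbours if and only if $\dim(\hat F\cap\hat G)=j$. A family of $j$-flats is a \emph{pencil} if there is a $j$-dimensional linear subspace $A$, called its \emph{axis}, such that $A\subset\hat F$ for every member $F$. For example, a pencil of lines is a family of concurrent or parallel lines. The following fact is classical, and we include its short proof.

\begin{lemma}\label{star}
A family of $j$-flats, any two of which are neighbours, is a pencil or lies in a $(j+1)$-flat.
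\end{lemma}
\begin{proof}
We may assume that there are two members $F$ and $G$. Let $A=\hat F\cap\hat G$ and $W=\hat F+\hat G$. For any other member $H$, the subspaces $\hat H\cap\hat F$ and $\hat H\cap\hat G$ have dimension $j$. If they are equal, then $A\subset\hat H$. Otherwise they span $\hat H$, and $\hat H\subset W$.

Suppose that some member $H$ has $\hat H\not\subset W$. Then $\hat H\cap W=A$. So every member $H'$ with $\hat H'\subset W$ satisfies $\hat H'\cap\hat H\subset A$. These two subspaces have the same dimension, so $A\subset\hat H'$. Hence the family is a pencil with axis $A$.
\end{proof}

\noindent
In the quotient by the axis, the members of a pencil become points, and Theorem \ref{blbc} can be applied to them. However, two members may also be blocked by a flat that is not in the pencil. In the next proof we show that, apart from a few members, each member is affected in this way for only a bounded number of partners. Note that $s$ does not depend on $r$ in the statement. This is essential in Section \ref{secbigflat}.

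\begin{lemma}\label{many}
For all $k\geq 2$ and $m\geq 3$ there is an integer $s$ with the following property. For every $r\geq 1$ there is an integer $\rho\geq 2$ such that $\omega(X)\geq k$ whenever
\begin{enumerate}[(a)]
\item $\tau_j(X)\leq r$,
\item every $(j+1)$-flat has weight less than $m$ in $X$, and
\item at least $s$ distinct $j$-flats have weight at least $\rho$ in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R(u,v)$ be the Ramsey number, so that every graph on $R(u,v)$ vertices has an independent set of size $u$ or a clique of size $v$. Put
$$R=R(k,m),\qquad k'=R^2+kmR^2,\qquad B=b(k',m),\qquad s=R(k,2B+m).$$
Given $r$, put $\rho_0=m$, $\rho_{i+1}=3kr\rho_i+1$ and $\rho=2\rho_{r+1}+1$. Suppose that $X$ satisfies (a), (b) and (c), but $\omega(X)<k$. By (b) and Lemma \ref{member},
\begin{equation}\label{few}
\textrm{every $(j+1)$-flat contains fewer than $m$ $j$-flats of weight at least $m$ in $X$.}
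\end{equation}

\noindent
\emph{Step 1: A pencil in a half-space.}
By Lemma \ref{choose}, among any $k$ of the flats in (c), some two are neighbours. So there are $2B+m$ of these flats any two of which are neighbours. By (\ref{few}) and Lemma \ref{star}, they form a pencil. Let $A$ be its axis.

Choose a linear function $\psi$ on $\R^{N+1}$ that vanishes on $A$, and satisfies $\psi(\hat x)\neq 0$ for every $x\in X$ with $\hat x\notin A$. The points $x$ with $\hat x\in A$ lie on a flat of dimension at most $j-1$. So each flat of the pencil has weight at least $(\rho-1)/2=\rho_{r+1}$ in one of the two islands of $X$ defined by $\psi(\hat x)>0$ and by $\psi(\hat x)<0$. After changing the sign of $\psi$ if necessary, at least $B$ flats of the pencil have weight at least $\rho_{r+1}$ in the island
$$X'=\{x\in X\mid\psi(\hat x)>0\}.$$
Observe that $\omega(X')<k$.

\medskip\noindent
\emph{Step 2: A gap in the weights.}
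Let $\G_0$ be a cover of $X'$ by at most $r$ flats of dimension at most $j$. Among the $r+1$ intervals $[\rho_i,\rho_{i+1})$ with $0\leq i\leq r$, one contains none of the numbers $\tau_{j-1}(X'\cap G)$, $G\in\G_0$. Fix such an $i$. Call $G\in\G_0$ \emph{heavy} if $\tau_{j-1}(X'\cap G)\geq\rho_{i+1}$. Replace every other member $G$ by fewer than $\rho_i$ flats of dimension at most $j-1$ that cover $X'\cap G$.

We obtain a cover $\G$ of $X'$ with at most $r\rho_i$ members, whose $j$-dimensional members are exactly the heavy flats. Every heavy flat has weight greater than $3kr\rho_i$ in $X'$. So Lemma \ref{choose} can be applied to $X'$, $\G$ and any $k$ heavy flats that satisfy $(*)$. In particular, among any $k$ heavy flats, some two are neighbours.

Call a heavy flat $F$ \emph{axial} if $A\subset\hat F$. The $B$ flats from Step 1 belong to $\G_0$ by Lemma \ref{member}. So there are at least $B$ axial flats.

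\medskip\noindent
\emph{Step 3: Heavy flats outside the pencil.}
Call a linear subspace $W$ of dimension $j+2$ \emph{spoiled} if it contains $A$, and also contains $\hat G$ for some heavy flat $G$ that is not axial. We call $G$ a \emph{witness} of $W$. Since $W=A+\hat G$, different spoiled subspaces have different witnesses.

Let $\mathcal W$ be a maximal family of spoiled subspaces in which no three members contain a common subspace of dimension $j+1$. We claim that $|\mathcal W|<R$. Suppose otherwise, and choose one witness for each member. By Step 2 and the choice of $R$, there are $m$ witnesses any two of which are neighbours. By (\ref{few}) and Lemma \ref{star}, they form a pencil with some axis $A'$. Since the witnesses are not axial, $A'\neq A$. So $A+A'$ has dimension at least $j+1$, and it is contained in $m\geq 3$ members of $\mathcal W$. This contradiction proves the claim.

Call a subspace \emph{special} if it has dimension $j+1$ and is the intersection of two members of $\mathcal W$. There are at most $\binom{R-1}{2}$ special subspaces. By the maximality of $\mathcal W$, every spoiled subspace outside $\mathcal W$ contains a special subspace.

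Let $F$ be an axial flat such that $\hat F$ is not special. A spoiled subspace containing $\hat F$ either belongs to $\mathcal W$, or equals $\hat F+U$ for a special subspace $U$. So $\hat F$ lies in at most $R-1+\binom{R-1}{2}<R^2$ spoiled subspaces. Each of them corresponds to a $(j+1)$-flat. Hence, by (\ref{few}), there are fewer than $mR^2$ axial flats $F'\neq F$ for which $\hat F+\hat F'$ is spoiled.

\medskip\noindent
\emph{Step 4: The quotient.}
Regard $\psi$ as a linear function on $\R^{N+1}/A$. For an axial flat $F$, the quotient $\hat F/A$ is one-dimensional, and $\psi$ does not vanish identically on it. Let $q(F)$ be its unique vector with $\psi(q(F))=1$. These vectors are distinct, and they form a set $Q$ of at least $B$ points in the affine space $\{\psi=1\}$. Collinear points of $Q$ come from flats lying in a common $(j+1)$-flat. So $Q$ has no $m$ collinear points, by (\ref{few}). By Theorem \ref{blbc}, $Q$ has $k'$ mutually visible points.

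Among the corresponding $k'$ flats $F$, at least $kmR^2$ have $\hat F$ not special. By Step 3, we can greedily select $k$ of them, say $F_1,\ldots,F_k$, so that no $\hat F_a+\hat F_b$ with $a\neq b$ is spoiled.

We now verify $(*)$ for these flats in $X'$. Let $G\in\G\setminus\{F_a,F_b\}$ be a $j$-flat contained in $\aff(F_a\cup F_b)$. Then $G$ is heavy. It is axial, because $\hat F_a+\hat F_b$ is not spoiled. Suppose that $z=\theta x+(1-\theta)y$, where $0<\theta<1$, $z\in X'\cap G$, $x\in X'\cap F_a$ and $y\in X'\cap F_b$. In the quotient this becomes
$$\psi(\hat z)\,q(G)=\theta\,\psi(\hat x)\,q(F_a)+(1-\theta)\,\psi(\hat y)\,q(F_b).$$
The two coefficients on the right are positive, and their sum is $\psi(\hat z)$. So $q(G)$ is a blocker of $q(F_a)$ and $q(F_b)$ in $Q$, which is impossible. Hence $(*)$ holds, and Lemma \ref{choose} gives $\omega(X')\geq k$, a contradiction.
\end{proof}

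\subsection{Existence of a flat of large weight}\label{secbigflat}

We now remove the assumption that the set lies on a bounded number of $j$-flats.

\begin{theorem}\label{bigflat}
For all $j,k,m\geq 1$ there is a positive integer $c(j,k,m)$ with the following property. If $P\subset\R^N$ is finite and $\tau_{j-1}(P)\geq c(j,k,m)$, then $\omega(P)\geq k$ or some $j$-flat has weight at least $m$ in $P$.
\end{theorem}
\begin{proof}
It is enough to consider $m\geq 3$. For $k=1$, we take $c(j,1,m)=1$. For $j=1$ and $k\geq 2$, the statement is Theorem \ref{blbc} in $\R^N$. Assume that the statement holds for $j$ and all values of the other parameters. We prove it for $j+1$ by induction on $k$, with $m$ fixed.

Let $k\geq 2$ and $t=c(j+1,k-1,m)$. Let $s$ be given by Lemma \ref{many} for $k$ and $m$. Put $r=sm+2^st$, and let $\rho$ be given by Lemma \ref{many} for this $r$. We show that we can take
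$$c(j+1,k,m)=\max\{2r+1,\ c(j,k,kr\rho)\}.$$
Assume on the contrary that $\tau_j(P)$ is at least this number, $\omega(P)<k$, and every $(j+1)$-flat has weight less than $m$ in $P$.

\medskip\noindent
Since $\tau_{j-1}(P)\geq\tau_j(P)\geq c(j,k,kr\rho)$, there is a $j$-flat $F$ of weight at least $kr\rho$ in $P$. Since $\tau_j(P)\geq 2r+1$, one of the two sides $S$ of $F$ has $\tau_j(S)\geq r$. By Lemma \ref{front}, $F$ has a front $Y$ with $\tau_j(Y)=r$.

Cover $Y$ by $r$ flats of dimension at most $j$, and call a member $G$ of this cover \emph{heavy} if $\tau_{j-1}(Y\cap G)\geq\rho$. A heavy member is a $j$-flat. Since $Y$ is an island, $\omega(Y)<k$. So Lemma \ref{many}, applied to $Y$, shows that there are fewer than $s$ heavy members. Replace every other member $G$ by fewer than $\rho$ flats of dimension at most $j-1$ that cover $Y\cap G$. We obtain a cover $\G$ of $Y$ with at most $r\rho$ members, whose $j$-dimensional members are all heavy.

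\medskip\noindent
Let $E$ be the union of the $(j+1)$-flats $\aff(F\cup G)$, taken over all heavy members $G$ that are neighbours of $F$. There are fewer than $s$ such flats, and each has weight less than $m$. Therefore,
$$\tau_j(Y\setminus E)\geq r-sm=2^st.$$
By Lemma \ref{avoid}, some island $Z\subset Y\setminus E$ has $\tau_j(Z)\geq t$. No $(j+1)$-flat has weight at least $m$ in $Z$. So, by the choice of $t$, $Z$ contains a set $K$ of $k-1$ mutually visible points.

\medskip\noindent
Let $y\in K$. Since $y\notin E$, no member of $\G$ is a screen for $(F,y)$. Since $Y$ is a front, every point of $P\cap F$ that does not see $y$ lies in the shadow of a member of $\G$ on $F$ from $y$. By Lemma \ref{shadow}, the points of $P\cap F$ that fail to see some point of $K$ are covered by at most $(k-1)r\rho$ flats of dimension at most $j-1$. The weight of $F$ is larger than this number. So some point of $P\cap F$ sees all of $K$, and $\omega(P)\geq k$, a contradiction.
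\end{proof}

\section{Flats of logarithmic dimension}\label{seclog}

In this section, we prove the main theorem. We first describe the examples that it has to allow for.

\subsection{Grids}\label{secgrid}

Let $n\geq 2$ and $\Gamma_d=\{1,\ldots,n\}^d$. Colour each point by its coordinates modulo $2$, as was done for the planar grid in \cite{kpw}. Two points of the same colour are blocked by their midpoint, while the vertices of a unit cube see each other. So the PVG of $\Gamma_d$ has clique number and chromatic number $2^d$. A flat of dimension at most $d-1$ contains at most $n^{d-1}$ points of $\Gamma_d$, and so $\tau_{d-1}(\Gamma_d)=n$. By letting $n$ grow, we get the following three limitations.

\begin{enumerate}[(i)]
\item \emph{The $d$-flat is needed.} The grid $\Gamma_d$ has clique number less than $2^{d+1}$, and it is not covered by a bounded number of $(d-1)$-flats.
\item \emph{The threshold $2^{d+1}$ cannot be raised.} The set $\Gamma_d\times\{1,2\}$ has clique number exactly $2^{d+1}$. At least $n^d$ of its points lie outside any given $d$-flat, and a $(d-1)$-flat contains at most $2n^{d-1}$ of them. So at least $n/2$ flats of dimension $d-1$ are needed besides the $d$-flat.
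\item \emph{The dimension $d-1$ cannot be lowered.} For $d\geq 2$, place $\Gamma_d$ and $\Gamma_{d-1}$ in a $d$-flat and a $(d-1)$-flat that together span $\R^{2d}$. Every point of one grid sees every point of the other, so the clique number is $2^d+2^{d-1}<2^{d+1}$. For large $n$, the $d$-flat of a cover must be used for $\Gamma_d$, and $\Gamma_{d-1}$ cannot be covered by fewer than $n$ flats of dimension $d-2$.
\end{enumerate}

\subsection{Doubling a clique}\label{secdouble}

In Theorem \ref{bigflat}, a flat of large weight contributed one vertex to a clique in its front. We now show that it can contribute a whole clique, provided that the front lies on flats of smaller dimension. Call a positive integer $t$ a \emph{$d$-threshold} if every finite set $X$, in any dimension, with $\tau_{d-1}(X)\geq t$ satisfies $\omega(X)\geq 2^d$. Any set with at least two points has a visible pair, so $2$ is a $1$-threshold.

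\begin{lemma}\label{add}
Let $t$ be a $d$-threshold. Let $Y$ be a front of a $d$-flat $F$ with $\tau_{d-1}(Y)\leq t$, and let $u=\omega(Y)$. If $F$ has weight at least $ut+2^{ut}t$ in $P$, then $\omega(P)\geq 2^d+u$.
\end{lemma}
\begin{proof}
Let $K\subset Y$ be a set of $u$ mutually visible points. Cover $Y$ by at most $t$ flats of dimension at most $d-1$. None of them is a screen for $F$ and a point of $K$, since a screen has dimension $d$. Since $Y$ is a front, Lemma \ref{shadow} gives at most $ut$ flats of dimension at most $d-1$, with union $E$, such that every point of $(P\cap F)\setminus E$ sees all of $K$.

We have $\tau_{d-1}((P\cap F)\setminus E)\geq 2^{ut}t$. By Lemma \ref{avoid}, applied to the island $P\cap F$, some island $Z\subset(P\cap F)\setminus E$ has $\tau_{d-1}(Z)\geq t$. So $Z$ contains $2^d$ mutually visible points. Together with $K$, they form a clique of size $2^d+u$.
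\end{proof}

\noindent
We can now prove the main theorem, in a more precise form than that of the introduction.

\begin{theorem}\label{main}
For every $d\geq 1$ there is a constant $C_d$ such that every finite set $P\subset\R^N$ with $\omega(P)<2^{d+1}$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $P$ is covered by at most $C_d$ flats of dimension at most $d-1$.
\item There is a $d$-flat $F$ such that $P\setminus F$ is covered by at most $C_d$ flats of dimension at most $d-1$. Moreover, $P\setminus F$ is the union of two islands, each with clique number at most $\omega(P)-2^d$.
\end{enumerate}
\end{theorem}
\begin{proof}
We show that the existence of a $d$-threshold implies the theorem for $d$, and that the theorem for $d$ gives a $(d+1)$-threshold. Since a $1$-threshold exists, this proves the theorem for all $d$.

\medskip\noindent
Let $t$ be a $d$-threshold. Put
$$k=2^{d+1},\qquad m=kt+2^{kt}t,\qquad C_d=\max\{c(d,k,m),\,2t\}.$$
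Suppose that $\omega(P)<k$ and that (a) fails. By Theorem \ref{bigflat}, some $d$-flat $F$ has weight at least $m$ in $P$. Every front of $F$ has clique number less than $k$. So Lemma \ref{add} gives
\begin{equation}\label{sum}
\omega(P)\geq 2^d+\omega(Y)\quad\textrm{for every front $Y$ of $F$ with $\tau_{d-1}(Y)\leq t$.}
\end{equation}

Let $S$ be a side of $F$, and suppose that $\tau_{d-1}(S)\geq t$. By Lemma \ref{front}, $F$ has a front $Y$ with $\tau_{d-1}(Y)=t$. Since $t$ is a $d$-threshold, $\omega(Y)\geq 2^d$. Then (\ref{sum}) gives $\omega(P)\geq 2^{d+1}$, a contradiction. Hence both sides have $\tau_{d-1}(S)<t$, and $\tau_{d-1}(P\setminus F)<2t\leq C_d$. Each side is itself a front, so (\ref{sum}) also gives $\omega(S)\leq\omega(P)-2^d$. Thus (b) holds.

\medskip\noindent
In both cases (a) and (b), we have $\tau_d(P)\leq C_d+1$. Therefore $C_d+2$ is a $(d+1)$-threshold.
\end{proof}

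\noindent
The proof shows that a $d$-threshold exists for every $d$. Together with the grid, this gives the following.

\begin{cor}\label{twod}
For every $d\geq 1$ there is a constant $t_d$ such that every finite set in $\R^d$ that cannot be covered by fewer than $t_d$ hyperplanes contains $2^d$ mutually visible points. In particular, this holds for every set of $n\geq 1$ points with at most $n/t_d$ points on each hyperplane. The number $2^d$ is best possible, both for the clique number and for the chromatic number.
\end{cor}

\noindent
The result extends to \emph{discrete} sets, that is, to sets with finitely many points in every ball. Some condition of this kind is needed, since no two points of $\mathbb{Q}^d$ see each other.

\begin{cor}\label{discrete}
Every discrete set $D\subset\R^d$ that is not covered by finitely many hyperplanes contains $2^d$ mutually visible points.
\end{cor}
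\begin{proof}
Let $D_n$ be the set of points of $D$ within distance $n$ of the origin. It is a finite island of $D$. Suppose that $D$ has no $2^d$ mutually visible points. By Corollary \ref{twod}, every $D_n$ is covered by $t_d$ hyperplanes. Consider the $t_d$-tuples of affine functions with unit coefficient vectors whose zero sets cover $D_n$. They form a non-empty compact set, and these sets decrease as $n$ grows. So one tuple works for all $n$. The zero set of each of its functions is a hyperplane or is empty. Hence $D$ is covered by at most $t_d$ hyperplanes, a contradiction.
\end{proof}

\section{Concluding remarks}\label{secconcl}

We have shown that a point set whose visibility graph has clique number $\omega$ lies on a bounded number of flats of dimension at most $\lfloor\log_2\omega\rfloor$, that only one of these flats needs to have the full dimension, and that grids attain this dimension. The same bound holds with the chromatic number in place of $\omega$. We have also extended the big-line-big-clique theorem to flats of every dimension.

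\medskip\noindent
Our constants are obtained by explicit recursions from the function $b(k,m)$ of Theorem \ref{blbc}. The proof in \cite{sarkar} goes through limits, and so we give no numerical value for $C_d$. Any explicit bound on $b(k,m)$ would yield one, though it would be very large. It would be interesting to find the true growth of $C_d$.

\medskip\noindent
Theorem \ref{main} does not describe the points inside the $d$-flat. In particular, it places no restriction on a planar set with clique number at least four. The grid suggests that $n$ points with a bounded clique number should always include $n^{\varepsilon}$ collinear points, where $\varepsilon>0$ depends only on the clique number. Our method does not prove this, and we leave it as an open problem.

\begin{thebibliography}{9}

\bibitem{abel}
Z.~Abel, B.~Ballinger, P.~Bose, S.~Collette, V.~Dujmovi\'c, F.~Hurtado, S.~D. Kominers, S.~Langerman, A.~P\'or, and D.~R. Wood.
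\newblock Every large point set contains many collinear points or an empty pentagon.
\newblock {\em Graphs and Combinatorics}, 27(1):47--60, 2011.

\bibitem{bilu}
Y.~Bilu.
\newblock Structure of sets with small sumset.
\newblock {\em Ast\'erisque}, 258:77--108, 1999.

\bibitem{bonnet}
\'E.~Bonnet.
\newblock Large finite point sets have 4 collinear points or a 6-clique.
\newblock Preprint, arXiv:2608.19468, 2026.

\bibitem{ch}
J.~Cardinal and U.~Hoffmann.
\newblock Recognition and complexity of point visibility graphs.
\newblock {\em Discrete \& Computational Geometry}, 57(1):164--178, 2017.

\bibitem{gg}
S.~K. Ghosh and P.~P. Goswami.
\newblock Unsolved problems in visibility graphs of points, segments and polygons.
\newblock {\em ACM Computing Surveys}, 46(2):22:1--22:29, 2013.

\bibitem{gt}
B.~Green and T.~Tao.
\newblock Compressions, convex geometry and the Freiman--Bilu theorem.
\newblock {\em Quarterly Journal of Mathematics}, 57(4):495--504, 2006.

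\bibitem{kpw}
J.~K\'ara, A.~P\'or, and D.~R. Wood.
\newblock On the chromatic number of the visibility graph of a set of points in the plane.
\newblock {\em Discrete \& Computational Geometry}, 34(3):497--506, 2005.

\bibitem{roy}
B.~Roy.
\newblock Point visibility graph recognition is NP-hard.
\newblock arXiv:1406.2428, 2014.

\bibitem{sarkar}
S.~Sarkar.
\newblock The big-line-big-clique conjecture is true.
\newblock Preprint, arXiv:2612.20478, 2026.

\end{thebibliography}
\end{document}
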